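\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{bm}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Kinetic Spin Decoherence and the Optical Curvature of a Static Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Dirac particle held against a static gravitational field by a torque-free force. In a weak uniform field we obtain the spin state of an arbitrary wave packet for all times. The known growth of the spin entropy is the first term of this law, and the entropy can be removed by turning the local frames. We then find an effect that cannot be so removed. Wherever the optical metric of a static spacetime is curved, a particle in a small spherical cavity can become maximally mixed in every regular local frame, at a time that the curvature fixes to within 15\%. If the optical metric is flat, the spin is conserved, however strong the gravitational force.
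\end{abstract}

\maketitle

A gyroscope keeps a record of the path along which it has been carried. A quantum particle is carried along many paths at once, so gravity can entangle its spin with its motion. Peres, Scudo and Terno found the special relativistic form of this effect~\cite{PST}. Terashima and Ueda extended it to curved spacetime by composing Wigner rotations along a prescribed orbit~\cite{TU}, and the method was later applied to interferometers~\cite{BM}. Dai and Shi used it for a packet supported in a uniform field by a force that exerts no torque~\cite{DS}. They found that the spin entropy grows even when the packet is at rest, and calculated the growth to lowest order in time and velocity. They also argued that only the gravitational force matters, so that a supported particle should decohere in any spacetime. These calculations treat the orbit classically, and their entropy depends on the choice of local frames, as noted in Refs.~\cite{TU,DS}.

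In this Letter we start from the Dirac equation and obtain three results. The first is the spin state in a weak uniform field for all packets and all times, Eq.~(\ref{alltimes}). The second is complete decoherence of a trapped particle in every regular frame, with the two-sided bound (\ref{td}) on the time it takes. The third is a necessary and sufficient condition for such decoherence. It proves the general claim of Ref.~\cite{DS} for static vacuum fields without cosmological constant, in the sense that suitable trapped states decohere, and disproves it in anti-de Sitter space.

Several ingredients are known. Optical geometry has long been used for classical particles and gyroscopes~\cite{ACL,JW}. Foldy--Wouthuysen transformations in static fields were studied in Ref.~\cite{Obukhov}, and spinors on hyperbolic space in Ref.~\cite{Camporesi}. Our expansion for a small cavity is of the kind used for freely falling atoms~\cite{Parker} and for scalar modes of small geodesic balls~\cite{KP}.

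We set $\hbar=c=1$ and write a smooth static metric as
\begin{equation}
ds^2=V^2\left(-dt^2+h_{ij}dx^idx^j\right),
\end{equation}
where $h$ is the optical metric. We normalize $V=1$ at the point $o$ where the particle is prepared. By a local frame we mean a choice of orthonormal axes for the static observer at each point.

The particle is supported by a Lorentz-scalar potential that changes its mass from $m>0$ to $m/V$. This is the only scalar potential for which a particle at rest has the same energy $m$ everywhere. With this mass the particle is free in the conformally related metric $-dt^2+h$. Since Fermi--Walker transport of a direction is conformally invariant, the support exerts no torque, as required in Ref.~\cite{DS}. After the spinor is multiplied by $V^{3/2}$, the Dirac Hamiltonian is
\begin{equation}
H=\begin{pmatrix} m & D^\dagger\\ D & -m\end{pmatrix},\qquad D=-i\sigma^j\nabla_j ,
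\end{equation}
where $\nabla$ is the spin connection of $h$. We define $D$ as the closure of this operator on smooth spinors of compact support in the accessible region. If the region is a complete manifold, $D$ and $D^2$ are essentially self-adjoint on such spinors~\cite{Chernoff}. If it is a cavity, the upper component vanishes on the wall~\cite{Holzmann}. In flat space this wall conserves spin exactly, as do equal scalar and vector potentials~\cite{BR}. Any mixing of the spin is therefore due to gravity.

Let
\begin{equation}
Q=D^\dagger D,\qquad \mathcal H=\sqrt{m^2+Q}.
\end{equation}
The map that sends a two-spinor $\psi$ to the Dirac spinor $\big((\mathcal H+m)\phi,\,D\phi\big)$, with $\phi=[2\mathcal H(\mathcal H+m)]^{-1/2}\psi$, is an isometry onto the states of positive energy, and it intertwines $\mathcal H$ with $H$~\cite{Thaller}. Thus $\psi_t=e^{-it\mathcal H}\psi_0$ exactly. The spin state in a given frame and its entropy are
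\begin{equation}
\rho=\int\psi_t\psi_t^\dagger=\tfrac12(1+\bm n\cdot\bm\sigma),\qquad S=-\tr\rho\ln\rho .
\end{equation}
In flat space this is the Wigner spin of Ref.~\cite{PST}.

We use normal coordinates $\bm r$ of $h$ about $o$, and absorb $(\det h)^{1/4}$ into $\psi$, so that the measure is $d^3r$. We write $\bm p=-i\partial/\partial\bm r$ and $\bm L=\bm r\times\bm p$. The \emph{radial frame} is obtained by parallel transport of the axes at $o$ along the geodesics of $h$ that leave $o$.

Consider first the uniform field
\begin{equation}
ds^2=-(1+gx)^2dt^2+dx^2+dy^2+dz^2,\qquad g>0 .
\end{equation}
Here $h$ is hyperbolic space of curvature $-g^2$. The \emph{laboratory frame}, used in Ref.~\cite{DS}, has its axes along $x,y,z$.

A geodesic that leaves $o$ at an angle $\vartheta$ from the upward direction stays in a vertical plane. Its inclination obeys $d\vartheta'/dr=g\sin\vartheta'$, so $\tan(\vartheta'/2)=e^{gr}\tan(\vartheta/2)$. The tangent of the geodesic and the normal of the plane are both parallel transported. The radial frame is therefore the laboratory frame rotated by $\theta=\vartheta'-\vartheta$ about $\hat{\bm x}\times\hat{\bm r}$. A spinor with radial components $\psi$ has laboratory components $U(g\bm r)\psi$, where
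\begin{equation}\label{U}
U(\bm\zeta)=\frac{1-\tau\cos\vartheta-i\tau\,\bm\sigma\cdot(\hat{\bm x}\times\hat{\bm\zeta})}{\sqrt{1-2\tau\cos\vartheta+\tau^2}},\qquad
\tau=\tanh\frac{\zeta}{2},\quad \cos\vartheta=\hat{\bm x}\cdot\hat{\bm\zeta}.
\end{equation}

In the radial frame $D$ acts on $r\psi$ as $-i\bm\sigma\cdot\hat{\bm r}\,(\partial_r-g\Gamma/\sinh gr)$, with $\Gamma=1+\bm\sigma\cdot\bm L$. The operator $\Gamma$ anticommutes with $\bm\sigma\cdot\hat{\bm r}$, and $\Gamma^2-\Gamma=\bm L^2$. Squaring gives
\begin{equation}\label{B}
Q=\bm p^2+B,\qquad
B=\bm L^2\left(\frac{g^2}{\sinh^2gr}-\frac1{r^2}\right)-\frac{g^2\,\Gamma}{2\cosh^2(gr/2)} .
\end{equation}

We now compare $\mathcal H$ with $\mathcal H_0=\sqrt{m^2+\bm p^2}$ over an unlimited time. Take a spinor $\psi$ with finitely many partial waves, whose Fourier transform is smooth and compactly supported away from $\bm p=0$. On the invariant subspace of these partial waves, $B$ is a matrix-valued function of $r$ bounded by $Cg^2/(1+g^2r^2)$. Here and below, $C$ denotes a constant independent of the small parameter and of time. Since the square root is operator monotone, $\|\mathcal H-\mathcal H_0\|\le\|B\|/2m$ on this subspace.

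Put $\phi_t=e^{-it\mathcal H_0}\psi$ and $w_t=(\mathcal H+\mathcal H_0)\phi_t$. Then
\begin{equation}
i\dot w_t=\mathcal Hw_t-B\phi_t,\qquad
\left\|(2\mathcal H)^{-1}w_t-\phi_t\right\|\le\frac{\|B\|}{4m^2},
\end{equation}
and Duhamel's formula gives, for all $t\ge0$,
\begin{equation}
\left\|e^{-it\mathcal H}\psi-\phi_t\right\|\le\frac{\|B\|}{2m^2}+\frac1{2m}\int_0^\infty\|B\phi_{t'}\|\,dt' .
\end{equation}
The group velocities in $\psi$ exceed some $2v_0>0$. By nonstationary phase, the part of $\phi_t$ in $r<v_0t$ has norm at most $C(1+t)^{-2}$. Hence
\[
\|B\phi_t\|\le Cg^2\left[(1+t)^{-2}+(1+g^2v_0^2t^2)^{-1}\right],
\]
and the integral is $O(g)$. Such spinors are dense and both evolutions are unitary. For every square-integrable $\psi$, therefore,
\begin{equation}\label{free}
\lim_{g\to0}\ \sup_{t\ge0}\left\|e^{-it\mathcal H}\psi-e^{-it\mathcal H_0}\psi\right\|=0 .
\end{equation}

Let the initial state be $f(\bm r)\chi$ in the laboratory frame, with $f$ any normalized function and $\rho_0=\chi\chi^\dagger$. Its radial components tend to $f\chi$ in norm as $g\to0$. By Eq.~(\ref{free}), the laboratory spin state differs from
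\begin{equation}\label{pos}
\int|f_t(\bm r)|^2\,U(g\bm r)\rho_0U^\dagger(g\bm r)\,d^3r,\qquad f_t=e^{-it\mathcal H_0}f,
\end{equation}
by an amount that tends to zero uniformly in $t$.

We next replace $\bm r$ by $\bm vt$, where $\bm v=\bm p/\sqrt{m^2+p^2}$. To justify this uniformly, take any sequences $g_j\to0$ and $t_j\ge0$. After passing to a subsequence, either $t_j$ converges, or $t_j\to\infty$ and $g_jt_j\to\eta\in[0,\infty]$. In the first case Eq.~(\ref{pos}) tends to $\rho_0$, with or without the replacement. In the second, the free Heisenberg operator $\bm r(t)/t=\bm r/t+\bm v$ shows that the distribution of $\bm r/t_j$ converges weakly to that of $\bm v$. Also $U(g_jt_j\bm v)\to U(\eta\bm v)$ locally uniformly outside the closed upward ray, which has probability zero. The two expressions again have the same limit. With $\tilde f$ the Fourier transform of $f$, we obtain
\begin{equation}\label{alltimes}
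\lim_{g\to0}\ \sup_{t\ge0}\left\|\rho(t)-\int|\tilde f(\bm p)|^2\,U(gt\bm v)\rho_0U^\dagger(gt\bm v)\,d^3p\right\|=0 .
\end{equation}
This holds for any shape of the packet and for relativistic momenta.

For small $gt$, Eq.~(\ref{U}) is a rotation by the vector $gt\,\hat{\bm x}\times\bm v$. The integral in Eq.~(\ref{alltimes}) then has $S\approx\xi(1-\ln\xi)$, where
\begin{equation}
\xi=\tfrac14g^2t^2\,\mathrm{Var}\big[(\hat{\bm x}\times\bm v)\times\bm n_0\big].
\end{equation}
Here $\bm n_0$ is the initial Bloch vector, and the variances of the three components are summed. A slow Gaussian packet, $|\tilde f|^2\propto\exp[-\sum_i(p_i-\bar p_i)^2/w_i^2]$, has
\begin{equation}
\xi=\frac{g^2t^2}{8m^2}\left[(1-n_{0z}^2)w_y^2+(1-n_{0y}^2)w_z^2\right],
\end{equation}
which is the result of Ref.~\cite{DS}. At higher orders in $v$ the two models differ, because Ref.~\cite{DS} holds each velocity fixed, whereas our force comes from a potential.

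For an isotropic packet, averaging over the horizontal rotation axis gives
\begin{equation}\label{iso}
n_x=(1-2\bar q)\,n_{0x},\qquad n_y=(1-\bar q)\,n_{0y},\qquad n_z=(1-\bar q)\,n_{0z}.
\end{equation}
Here $\bar q=\int|\tilde f|^2q(gtv)\,d^3p$, and $q$ is the angular average of $\sin^2(\theta/2)$,
\begin{equation}
q(\zeta)=\frac12\int_{-1}^1\frac{\tau^2(1-u^2)\,du}{1-2\tau u+\tau^2}
=\frac12\tanh\frac\zeta2\left(\coth\zeta-\frac{\zeta}{\sinh^2\zeta}\right).
\end{equation}
As $\theta$ increases from $0$ to $\pi-\vartheta$, $q$ increases from $0$ to $1/2$. The entropy thus rises monotonically to
\begin{equation}\label{sat}
S_\infty=\ln2\quad\text{(vertical spin)},\qquad
S_\infty=\ln4-\tfrac34\ln3\quad\text{(horizontal spin)} .
\end{equation}

These values do not require a weak field. Let the initial state be $f(r)\chi$ in the radial frame. Then $\bm L=0$ and $\Gamma=1$, so Eq.~(\ref{B}) gives $\psi_t=F_t(r)\chi$ for every $g$. Equation~(\ref{iso}) is exact, with $\bar q=\int|F_t|^2q(gr)\,d^3r$. The radial operator $-\partial_r^2-g^2/[2\cosh^2(gr/2)]$ has a short-range potential and is nonnegative, and its regular zero mode $\tanh(gr/2)$ is not normalizable. Its spectrum is therefore absolutely continuous, and the packet leaves every bounded region. Hence $\bar q\to1/2$, and Eq.~(\ref{sat}) holds for every mass, width and field strength.

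In the radial frame, however, the spin of this packet stays exactly pure. Equation~(\ref{free}) says the same of every packet in the weak-field limit. The entropy of a spreading packet thus reflects the way in which the observers align their axes. To find an invariant effect, we confine the particle.

Now let the static spacetime be arbitrary. We describe the curvature of $h$ at $o$ by the symmetric matrix $K$ defined by $R_{ikjl}=\epsilon_{ikb}\epsilon_{jlc}K_{bc}$. Its eigenvalues $K_1,K_2,K_3$ are the sectional curvatures of the planes normal to its principal axes, and the scalar curvature is $R=2\tr K$. In normal coordinates and the radial frame,
\begin{align}
h^{ij}&=\delta_{ij}+\tfrac13R_{ikjl}r_kr_l+O(r^3),\nonumber\\
(\det h)^{1/4}&=1-\tfrac1{12}R_{kl}r_kr_l+O(r^3),\\
-i\nabla_j&=p_j+\tfrac14\epsilon_{kjb}r_kK_{bc}\sigma_c+O(r^2).\nonumber
\end{align}
We insert these into the Lichnerowicz identity $D^2=\nabla^\dagger\nabla+R/4$. The first line contributes $\frac13K_{bc}L_bL_c$, the second $-R/6$, and the third $\frac12K_{bc}L_b\sigma_c$. Thus
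\begin{equation}\label{W}
Q=\bm p^2+W+\tfrac16\tr K+\mathcal R,\qquad
W=\tfrac13K_{bc}L_bL_c+\tfrac12K_{bc}L_b\sigma_c ,
\end{equation}
where $\mathcal R=O(r^3)\partial^2+O(r^2)\partial+O(r)$. For $K_{bc}=-g^2\delta_{bc}$ this agrees with Eq.~(\ref{B}) at small $r$.

Let the cavity be $\bm r\in a\Omega$, where $\Omega$ is a fixed smooth bounded domain and $a$ is small. Choose a Dirichlet level $\lambda/a^2$ of $\bm p^2$. Let $\Pi$ project onto this level, spin included, and put $E=\sqrt{m^2+\lambda/a^2}$. The matrix $\Pi W\Pi$ does not depend on $a$. For a normalized eigenvector $u$ of this matrix, with eigenvalue $\nu$, define
\begin{equation}
u'=u-\left(\bm p^2-\lambda/a^2\right)^{-1}(1-\Pi)Wu .
\end{equation}
By scaling and elliptic regularity, the derivatives of order $j\le2$ of $u$ and of $u'-u$ have norms $O(a^{-j})$ and $O(a^{2-j})$, respectively. With $E_\nu^2=E^2+\nu+\frac16\tr K$, it follows that
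\begin{equation}
(\mathcal H^2-E_\nu^2)u'=(W-\nu)(u'-u)+\mathcal Ru'=O(a).
\end{equation}
Applying $(\mathcal H+E_\nu)^{-1}$ gives $\|(\mathcal H-E_\nu)u'\|\le Ca/E$. Moreover,
\[
E_\nu=E+\frac{\nu+\frac16\tr K}{2E}+O(a^2/E).
\]
Summing over the finitely many eigenvectors, we find for every normalized $u$ in the level
\begin{equation}\label{eff}
\left\|e^{-it\mathcal H}u-e^{i\varphi(t)}e^{-is\Pi W\Pi}u\right\|\le Ca(1+s),\qquad s=\frac{t}{2E},
\end{equation}
where $\varphi$ is an overall phase. The constant is independent of $m$, so the estimate covers the nonrelativistic regime $E\approx m$.

Call a frame \emph{regular} if its rotation relative to the radial frame has a gradient bounded independently of $a$ and $t$. Every fixed smooth frame near $o$ is regular. Inside the cavity such a rotation is constant in space up to $O(a)$, and a constant rotation does not change the entropy. Entropies obtained from Eq.~(\ref{eff}) therefore hold in every regular frame, for both preparation and measurement. We consider three cases.

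First, let the orbital level be nondegenerate, as the ground level always is. The quadratic forms of $Q$ and $\bm p^2$ differ by a relative amount $O(a^2)$. By the min-max principle, exactly two eigenvalues of $Q$ lie near $\lambda/a^2$, and the others are at a distance of at least order $a^{-2}$. Time reversal commutes with $Q$, so the two coincide by Kramers' theorem. Since $\|(Q-\lambda/a^2)u\|\le C$, the state $u$ lies within $O(a^2)$ of a stationary state. In any regular frame it then stays within $O(a)$ of a product state, and
\begin{equation}\label{kramers}
\sup_{t\ge0}S(t)=O\big(a^2|\ln a|\big).
\end{equation}
A particle in the ground state of a small cavity does not decohere, however long one waits.

Second, let $\Omega$ be a ball centered at $o$, and suppose that $K\neq0$. The first excited level is spanned by three real orbitals $|b\rangle$, proportional to the coordinates $r_b$ along the principal axes. They satisfy $L_c|b\rangle=i\epsilon_{cbd}|d\rangle$. For fixed $\chi$, the three states $|b\rangle\otimes\sigma_b\chi$ (no sum) span an invariant subspace of $W$. On it $W=\frac13\tr K-N$, where
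\begin{equation}
N=\frac16\begin{pmatrix}2K_1&3K_3&3K_2\\3K_3&2K_2&3K_1\\3K_2&3K_1&2K_3\end{pmatrix}.
\end{equation}
Label the axes so that $|K_1|\le|K_2|,|K_3|$, and put
\begin{equation}
\kappa=\sqrt{K_2^2+K_3^2}>0 .
\end{equation}
Prepare the particle in the orbital $|1\rangle$, which has zero mean momentum, with $\sigma_1\chi=\chi$. Both $\sigma_2\chi$ and $\sigma_3\chi$ point opposite to $\chi$. Up to the error in Eq.~(\ref{eff}), the eigenvalues of $\rho$ are therefore $A$ and $1-A$, with
\begin{equation}
A(s)=\left|\left(e^{isN}\right)_{11}\right|^2 .
\end{equation}

We show that $A$ always reaches $1/2$. Let $M_2$ and $M_4$ be the second and fourth central moments of $N$ in the first basis vector. Applying $N-N_{11}$ to this vector twice gives
\begin{equation}
M_2=\frac{\kappa^2}{4},\qquad
M_4=M_2^2+\frac{(4X+Y+Z)^2+25(Y-Z)^2}{288},
\end{equation}
where $X=K_2K_3$, $Y=K_1K_2$ and $Z=K_1K_3$. By our labeling, $|Y|,|Z|\le|X|\le2M_2$. The numerator is convex in $(Y,Z)$, so it is largest at a corner of the square $|Y|,|Z|\le|X|$, where it is at most $116X^2$. Hence $M_4\le\frac{47}{18}M_2^2$.

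Now $A(s)$ is the mean of $\cos[s(\omega-\omega')]$, where $\omega$ and $\omega'$ are drawn independently from the spectral distribution of $N$ in the first basis vector. The inequality $\cos z\le1-z^2/2+z^4/24$ gives
\begin{equation}
A\le1-M_2s^2+\frac{M_4+3M_2^2}{12}\,s^4\le1-\beta^2+\frac{101}{216}\beta^4,\qquad \beta=\frac{\kappa t}{4E}.
\end{equation}
At $\beta=0.9$ the right side is less than $0.497$. On the other hand, the Mandelstam--Tamm inequality~\cite{MT} states that $A\ge\cos^2(s\sqrt{M_2})=\cos^2\beta$ for $\beta\le\pi/2$. Thus $A$ first equals $1/2$ at a time $t_d$ with $\pi/4\le\beta<0.9$. At that time the true Bloch vector is $O(a)$, by Eq.~(\ref{eff}). We conclude that, in every regular frame,
\begin{equation}\label{td}
S(t_d)=\ln2-O(a^2),\qquad \frac{\pi E}{\kappa}\le t_d<\frac{3.6\,E}{\kappa}.
\end{equation}
The lower bound is attained when $K_1=K_2=0$, for then $A=\cos^2\beta$. In the uniform field, $A=[5+4\cos(3g^2s/2)]/9$, and $t_d=(4E/3g^2)\arccos(-1/8)$.

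Third, suppose that $K$ is symmetric about an axis, with eigenvalue $K_\parallel\ne0$ along it. The cavity may then be any body of revolution about this axis. Take a level that consists of a doublet with $L_\parallel=\pm\mu$, $\mu\ge1$. The transverse components of $\bm L$ have no matrix elements within the doublet. The first term of $W$ commutes with $L_\parallel$ and is real, so it has the same value on both orbitals. Hence
\begin{equation}
\Pi W\Pi=\text{const}+\tfrac12K_\parallel L_\parallel\sigma_\parallel .
\end{equation}
Start from the equal mixture of the two orbitals, which is stationary and carries no current, with the spin perpendicular to the axis. The two spins precess in opposite senses, and
\begin{equation}
|\bm n(t)|=\left|\cos\frac{\mu K_\parallel t}{2E}\right|+O\big(a(1+s)\big).
\end{equation}
At $t=\pi E/(\mu|K_\parallel|)$ they are antiparallel. Since the two orbitals have the same density, the spin is then unpolarized at each point separately, up to an integrated error $O(a)$. In this case $S=\ln2-O(a^2)$ for every measurement frame, even a discontinuous one adapted to the state.

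We can now decide which static spacetimes produce invariant spin decoherence. If $h$ is curved at some point, Eq.~(\ref{td}) gives complete decoherence in arbitrarily small cavities there. If $h$ is flat, then $Q=\bm p^2$ in its local Cartesian frame, and the spin of every state in every small cavity is exactly conserved. \emph{A supported particle in a small cavity can therefore lose its spin coherence in all regular frames if and only if the optical metric is not flat.}

To express this in spacetime terms, let $\gamma=V^2h$ be the spatial metric, and let $g$ be the acceleration of the static observer at $o$. With derivatives taken in $\gamma$, the conformal change of the Ricci tensor at $o$ is
\[
\mathrm{Ric}[h]=\mathrm{Ric}[\gamma]+\nabla\nabla V+(\Delta V-2g^2)\gamma .
\]
In vacuum with cosmological constant $\Lambda$, we have $\nabla\nabla V=T-\Lambda\gamma/3$ and $\mathrm{Ric}[\gamma]=T+2\Lambda\gamma/3$, where $T$ is the traceless tidal tensor. Using $K_{bc}=\frac12R\,\delta_{bc}-R_{bc}$, we find
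\begin{equation}\label{vac}
K_{bc}=-\left(g^2+\frac\Lambda3\right)\delta_{bc}-2T_{bc}.
\end{equation}
For $\Lambda=0$ this gives $\tr K=-3g^2$, and hence $\kappa^2\ge\frac23\tr K^2\ge2g^4$. In every such static vacuum field, wherever $g\ne0$, decoherence is complete at a time $t_d<2.6\,E/g^2$.

The force alone does not determine the effect, however. In the anti-de Sitter metric
\begin{equation}
ds^2=dx^2+e^{2gx}\left(-dt^2+dy^2+dz^2\right),
\end{equation}
every static observer has acceleration $g$, while $h=e^{-2gx}dx^2+dy^2+dz^2$ is flat. The spin referred to the axes $x,y,z$ is exactly conserved for every supported packet. This is a counterexample to the general claim of Ref.~\cite{DS}.

In summary, we have followed the spin of a supported Dirac particle for all times in a uniform field. The entropy found in Ref.~\cite{DS} is the beginning of a rise that ends, for isotropic packets, at the values (\ref{sat}), and a different alignment of the local frames removes it. Decoherence that survives a change of frame is governed by the curvature of the optical metric. In a small cavity it is absent for nondegenerate levels, and it becomes complete for the first excited level of a sphere within the times (\ref{td}).

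These results assume a static spacetime, a torque-free support and a wall that conserves spin. Other supports and walls add their own spin-orbit couplings. The mixing in a cavity is also recurrent, since the spectrum is discrete, whereas the saturation (\ref{sat}) is permanent. On Earth, Eq.~(\ref{vac}) gives $\kappa\approx8\times10^{-23}\,\mathrm{m}^{-2}$, so $t_d$ exceeds $10^{26}\,$s for an electron. The invariant effect is thus a matter of principle, far beyond laboratory reach.

\begin{thebibliography}{99}
\bibitem{PST} A. Peres, P. F. Scudo, and D. R. Terno, Phys. Rev. Lett. \textbf{88}, 230402 (2002).
\bibitem{TU} H. Terashima and M. Ueda, J. Phys. A \textbf{38}, 2029 (2005), arXiv:quant-ph/0312064.
\bibitem{BM} M. L. W. Basso and J. Maziero, \emph{Interferometric visibility in curved spacetimes}, arXiv:2101.06320.
\bibitem{DS} Y. Dai and Y. Shi, \emph{Kinetic spin decoherence in a gravitational field}, arXiv:1811.06947.
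\bibitem{ACL} M. A. Abramowicz, B. Carter, and J.-P. Lasota, Gen. Relativ. Gravit. \textbf{20}, 1173 (1988).
\bibitem{JW} R. Jonsson and H. Westman, \emph{Generalizing optical geometry}, arXiv:gr-qc/0403004.
\bibitem{Obukhov} Yu. N. Obukhov, Phys. Rev. Lett. \textbf{86}, 192 (2001).
\bibitem{Camporesi} R. Camporesi, Commun. Math. Phys. \textbf{148}, 283 (1992).
\bibitem{Parker} L. Parker, Phys. Rev. Lett. \textbf{44}, 1559 (1980).
\bibitem{KP} L. Karp and M. Pinsky, Bull. Sci. Math. \textbf{111}, 229 (1987).
\bibitem{Chernoff} P. R. Chernoff, J. Funct. Anal. \textbf{12}, 401 (1973).
\bibitem{Holzmann} M. Holzmann, \emph{A note on the three dimensional Dirac operator with zigzag type boundary conditions}, arXiv:2006.16739.
\bibitem{BR} J. S. Bell and H. Ruegg, Nucl. Phys. B \textbf{98}, 151 (1975).
\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation} (Springer, Berlin, 1992), Chap.~5.
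\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\end{thebibliography}

\end{document}
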